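\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sZ}{\mathscr{Z}}
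\newcommand{\sL}{\mathscr{L}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\zz}{\mathsf{z}}

\title{Projective Kulikov models of Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine exactly which Kummer surfaces over a complete discretely valued field with algebraically closed residue field have a strict Kulikov model which is a scheme. There is no restriction on the characteristic, and the ground field is not extended. Such a model exists if and only if the monodromy is unipotent and an explicit obstruction vanishes, and it can then be chosen projective. The obstruction concerns only Abelian surfaces with supersingular reduction in characteristic 2, and it does occur. Thus Overkamp's theorem on Kulikov models of Kummer surfaces fails in residue characteristic 2, and we describe all the exceptions.
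\end{abstract}
\tableofcontents

\section{Introduction}
Let $K$ be a complete discretely valued field with ring of integers $\Og$, maximal ideal $\m$, and algebraically closed residue field $k$ of characteristic $p\geq0$. We allow $p=2$, and even $\operatorname{char}K=2$. Fix a prime $\ell\neq p$ and an algebraic closure $\Kb$, and let $G_K$ be the absolute Galois group. Let $A$ be an Abelian surface over $\Kb$, not supersingular if $\operatorname{char}K=2$, and put $\iota=[-1]$. The minimal resolution $\Km(A)$ of $A/\iota$ is then a K3 surface \cite{Ka}. By a \emph{Kummer surface} associated with $A$ we mean any K3 surface $X$ over $K$ with $X_{\Kb}\cong\Km(A)$. A \emph{model} of $X$ is a proper flat algebraic space over $\Og$ with generic fibre $X$. It is a \emph{strict Kulikov model} if it is regular, its special fibre is a reduced strict normal crossings divisor, and its relative dualizing sheaf is trivial.

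Overkamp \cite[Theorem 3.12]{Ov} proved that, for $p\neq2$, a Kummer surface acquires over some finite extension of $K$ a strict Kulikov model which is a \emph{scheme}. We shall decide when such a model exists over $K$ itself, for every $p$. The answer involves the following notions.

\begin{definition}\label{def}
Suppose that $p=2$ and that $A$ comes from an Abelian scheme $\sA$ over $\Og_L$, with $L/K$ finite, whose special fibre $A_0$ is supersingular. View $\NS(A)$ as a sublattice of $N:=\NS(A_0)$. Let $V$ be the map induced on Lie algebras by the Verschiebung of $\sA\otimes\Og_L/2$.

(i) We say that $A$ \emph{leans along} an elliptic curve $E\subset A_0$ if $A_0$ is superspecial and $V=sV'$, where $s\in\Og_L$ satisfies $|s|^3>|4|$ and the reduction of $V'$ over $k$ has kernel $\Lie E^{(2)}$ and image $\Lie E$.

(ii) We say that $A$ is \emph{obstructed} if there is a class $\beta\in N$ with $\beta^2=-4$ and $\beta\cdot\NS(A)=0$ such that
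\[
\begin{cases}\beta\cdot E\in2\Z&\text{if $A$ leans along $E$,}\\ \beta\cdot N\subseteq2\Z&\text{if $A$ leans along no elliptic curve.}\end{cases}
\]
If $p\neq2$, or if $A$ does not have supersingular reduction, then $A$ is \emph{unobstructed}.
\end{definition}

\begin{theorem}[Theorem \ref{main}]\label{intro}
For a Kummer surface $X$ over $K$ associated with $A$, the following are equivalent:

(i) $X$ has a strict Kulikov model which is projective over $\Og$;

(ii) $X$ has a strict Kulikov model over $\Og$ which is a scheme;

(iii) $G_K$ acts unipotently on $H^2(X_{\Kb},\Q_\ell)$, and $A$ is unobstructed.
\end{theorem}

If $A$ is unobstructed, there is therefore a smallest finite extension of $K$ over which such a model exists, namely the one cut out by the semisimplification of $H^2$. This covers all degenerating Kummer surfaces in residue characteristic 2. If $A$ is obstructed, no extension suffices. An example over the completion of $\Q_2^{\mathrm{nr}}$ is the Kummer surface with affine equation
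\[
z^2=(x^3+1)(y^3+y+1).
\]
In Corollary \ref{examples} we also show that supersingular reduction in characteristic 2 forces $A$ to be obstructed if $\NS(A)$ is generated by a class of square at most $42$, but does not do so in general.

The proof runs as follows. Outside the supersingular case, we divide one of K\"unnemann's models of $A$ by $\iota$, as in \cite{Ov}, using a triangulation which needs no base change. In the supersingular case, $X$ has a smooth model in algebraic spaces over some extension. We show that a scheme model exists precisely when no $(-2)$-class on the special fibre is orthogonal to $\Pic X$. The main step is then to compute, as a sublattice of $N$, the orthogonal complement of the sixteen Kummer curves in the Picard group of the special fibre (Theorem \ref{lattice}).

\medskip\noindent\textbf{Remark.} For $p\neq2$ and unipotent monodromy, \cite[Corollary 6.4]{Ov} gives a Kulikov model over $\Og$ whose special fibre need not be reduced. For $p=2$ and $\operatorname{char}K=0$, Lazda and Skorobogatov \cite{LS} obtained scheme models when $A$ has good non-supersingular reduction; we borrow their device of blowing up singular sections. In the same characteristics, Matsumoto \cite{Ma2} proved potential good reduction in algebraic spaces when the reduction is supersingular, and he studied the resulting special fibres and their lattices in \cite{Ma3}. Section \ref{sec:ss} follows \cite{Ma2}: the equations (which extend those of Artin \cite{Ar3}), the weighted blow-ups and the use of the minimal model program are his. We give proofs because we need the details, and need them in equal characteristic as well. K3 surfaces of Picard number one whose smooth models are never schemes were found in \cite[Section 5.2]{Ma1}.

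\section{Preliminaries}
\subsection{Kummer surfaces with unipotent monodromy}
The \emph{rank} of a rational double point is the number of exceptional curves in its minimal resolution. In characteristic different from 2, the quotient $A/\iota$ has sixteen points of type $A_1$. In characteristic 2 it has four of type $D_4$ or two of type $D_8$, according as the $2$-rank of $A$ is $2$ or $1$ \cite[Proposition 3]{Ka}. We call the sixteen exceptional curves the \emph{Kummer curves}. The next lemma extends \cite[Propositions 4.3 and 4.5]{Ov}.

\begin{lemma}\label{unip}
Suppose that $G_K$ acts unipotently on $H^2(X_{\Kb},\Q_\ell)$. Then $\Pic X=\Pic X_{\Kb}$, and the Kummer curves are defined over $K$. Moreover, $A$ can be defined over $K$ in such a way that it has semiabelian reduction, $A[2](\Kb)=A[2](K)$, and $X$ is the minimal resolution of $Y:=A/\iota$.
\end{lemma}
\begin{proof}
The Picard scheme of $X$ is \'etale, and $G_K$ acts on its points unipotently and through a finite group, hence trivially. Since $K$ is a $C_1$ field, $\Pic X=\Pic X_{\Kb}$. Thus the Kummer curves are projective lines over $K$, and their contraction $X\to Y$ is defined over $K$.

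By purity, the geometric fundamental group of $Y^{\mathrm{sm}}$ is $\pi_1(A)\rtimes\{\pm1\}$. The elements outside $\pi_1(A)$ are exactly those of order 2, so the double cover given by $A$ is Galois invariant. It descends to $K$ because $H^2(K,\Z/2)=0$. Pushing its structure sheaf forward to $Y$, we obtain a $K$-form of the variety $A$ with quotient $Y$.

The fixed points of $\iota$ on this form are rational. Indeed, over the completion of $Y$ at a singular point, choose two disjoint curve germs on $X$, each meeting the exceptional divisor transversally in one rational point. For type $D_n$, place them on the ends of two different arms of the diagram, one of which has maximal length. The Mumford intersection number of their images is the corresponding entry of the inverse Cartan matrix, namely $1/2$. Their preimages on the double cover therefore meet in a $K$-scheme of degree one. Taking a fixed point as origin, we obtain an Abelian surface $A$ over $K$.

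Let $\rho$ be the semisimplification of $H^1(A_{\Kb},\Q_\ell)$. Then $\bigwedge^2\rho$ is semisimple and unipotent, hence trivial, so $\rho$ takes values in $\{\pm1\}$. Twisting $A$ by this character changes neither $Y$ nor $A[2]$, and yields semiabelian reduction \cite[IX, 3.8]{SGA}.
\end{proof}

\subsection{Quotients and their resolution}
\begin{lemma}\label{free}
Let $\iota$ be an $\Og$-linear involution of $R=\Og[[u,v]]$ with $\iota u\equiv-u$ and $\iota v\equiv-v$ modulo $(u,v)^2$. Put $x=u\,\iota u$, $y=v\,\iota v$ and $R_0=\Og[[x,y]]$. Then $R$ has the $R_0$-basis $1,u,v,uv$, and $R^\iota=R_0\oplus R_0\zeta$ for some $\zeta\in R_0u+R_0v+R_0uv$. If $\iota$ acts freely on the punctured spectrum of $k[[u,v]]$, then $R^\iota\otimes k=k[[u,v]]^\iota$.
\end{lemma}
\begin{proof}
The first claim holds because $x$ and $y$ have initial forms $-u^2$ and $-v^2$. The $R_0$-module $R^\iota=\ker(\iota-1)$ is reflexive of rank 2, with $R_0$ as a direct summand. The complement is reflexive of rank one, hence free. Finally, both rings in the last claim have depth 2, and they agree on the punctured spectrum.
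\end{proof}

\begin{lemma}[compare \cite{LS}]\label{resolve}
In the situation of Lemma \ref{unip}, let $\mathscr Y$ be a projective model of $Y$. Suppose that the singular points of $Y$ specialize into an open set $U\subseteq\mathscr Y_k$ having only rational double points, of total rank at most $16$. Then there is a projective model $\sX\to\mathscr Y$ of $X$ which is smooth over $\Og$ at all points above $U$, and which agrees with $\mathscr Y$ away from the closure of $\operatorname{Sing}Y$.
\end{lemma}
\begin{proof}
A singular point of $Y$ extends to a section through a singular point of $U$. There $\mathscr Y$ is formally a hypersurface $F(x,y,z)=0$, the section is $x=y=z=0$, and both $F$ and its reduction have order 2. Blowing up the section therefore commutes with passage to either fibre. On each fibre the singularities remain rational double points, and the total rank drops \cite{Li}. On the generic fibre only the types $A_1$ and $D_{2n}$ arise, so the rank drops by exactly one. The new singular points are rational, because the Kummer curves are. After sixteen such steps the generic fibre is $X$, and no singularity remains above $U$.
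\end{proof}

\subsection{Smooth models of K3 surfaces}
Let $\sX$ be a smooth model of a K3 surface $X$. Its special fibre $X_0$ is a K3 surface, and specialization embeds $\Pic X$ isometrically in $\Pic X_0$. A \emph{root} is a class of square $-2$. We need the flops of Liedtke and Matsumoto \cite[Section 4]{LM}. They assume $\operatorname{char}K=0$, so we recall the construction, which does not use this.

\begin{lemma}\label{flop}
Let $H\in\Pic X$ be nef and big, and let $C\subset X_0$ be a $(-2)$-curve with $H\cdot C<0$. There is a smooth model which agrees with $\sX$ outside $C$, has special fibre $X_0$, and whose specialization map is that of $\sX$ followed by the reflection in $C$. After finitely many such flops, $H$ is nef on $X_0$. It is then semiample on the model.
\end{lemma}
\begin{proof}
As an $A_1$-singularity is rational, $C$ can be contracted in every infinitesimal neighbourhood of $X_0$. The resulting formal contraction is the blow-up of $(x,z)$ in $xy=z(z-s)$, for some $s\in\m$. Here $s\neq0$, since $C$ cannot lift to $X$. By Artin's theorems on formal modifications \cite[Theorems 3.1 and 3.2]{Ar1}, both the contraction and the blow-up of $(x,z-s)$ are algebraic. The latter is the flop. It changes the specialization of a class $D$ by a multiple of $C$ and reverses the sign of $D\cdot C$, which gives the reflection.

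Each flop lowers the degree of $H$ against a fixed ample class on $X_0$, so the process stops, with $H$ nef. Large multiples of $H$ on $X_0$ then have no base points and no $H^1$, and their sections lift.
\end{proof}

\begin{proposition}\label{roots}
(i) If no root of $\Pic X_0$ is orthogonal to $\Pic X$, then $X$ has a smooth projective model.

(ii) If $\sX$ is a scheme, then no root of $\Pic X_0$ is orthogonal to $\Pic X$.
\end{proposition}
\begin{proof}
(i) The hyperplanes orthogonal to roots are locally finite in the positive cone of $X_0$, so some ample $H\in\Pic X$ lies on none of them. Once $H$ has been made nef by flops, it is ample on $X_0$, and hence on the model.

(ii) Let $\alpha$ be such a root. By Riemann--Roch we may assume it effective. Choose an integral curve $C$ with $\alpha\cdot C<0$, and an affine open $\sU\subset\sX$ meeting $C$. The complement of $\sU$ is a horizontal divisor. By Goodman's theorem for surfaces \cite{Go}, its generic fibre is the support of an effective ample divisor $H$. Every complete curve in $X_0$ which meets $\sU$ has positive degree against $H$.

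Let $\Sigma$ be the finite set of $(-2)$-curves on $X_0$ disjoint from $\sU$, and let $W$ be the group generated by the reflections in them. A flop as in Lemma \ref{flop} takes place along a member of $\Sigma$. It leaves $\sU$ untouched, so the preceding remarks apply to the new model as well. We obtain $w\in W$ such that $wH$ is nef and is positive on all curves meeting $\sU$.

The roots orthogonal to $wH$ form a finite root system, whose simple roots are curves belonging to $\Sigma$. Since $w\alpha$ is one of these roots, $\alpha\in W\Sigma$. Hence $\alpha$ is a combination of members of $\Sigma$ with coefficients all of one sign \cite[\S\S1.3, 5.1]{Kac}. They are non-negative because $\alpha$ is effective. As $C\notin\Sigma$, this contradicts $\alpha\cdot C<0$.
\end{proof}

The following descent statement (compare \cite{LM}) allows inseparable extensions.

\begin{lemma}\label{descent}
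Suppose that $G_K$ acts unipotently on $H^2(X_{\Kb},\Q_\ell)$ and that $X_L$ has a smooth projective model for some finite extension $L/K$. Then so does $X$.
\end{lemma}
\begin{proof}
We may assume that $L/K$ is normal. As in Lemma \ref{unip}, the polarization is defined over $K$. By Matsusaka--Mumford \cite{MM}, the action of $\Aut(L/K)$ extends to the model. The induced action on $H^2(X_0,\Q_\ell)$ is unipotent and of finite order, so it is trivial. By \cite[Theorem 1.4]{Ke}, the action on $X_0$ is trivial.

Polarized K3 surfaces form a Deligne--Mumford stack $\mathscr F$ over $\Og$ \cite{Ri}. Choose an affine \'etale neighbourhood $T\to\mathscr F$ of $X_0$. The \'etale $\Og_L$-space $T\times_{\mathscr F}\Spec\Og_L$ has a section. This section is $\Aut(L/K)$-invariant, because the action on the special fibre is trivial. It gives an invariant $L$-point of the \'etale $K$-scheme $T\times_{\mathscr F}\Spec K$, that is, a $K$-point. Since $\Og_L\cap K=\Og$, our point of $T(\Og_L)$ lies in $T(\Og)$, and it defines the required model.
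\end{proof}

\subsection{Supersingular Abelian surfaces in characteristic 2}
Let $p=2$, let $E_0$ be the supersingular elliptic curve over $k$, and let $A_0$ be a supersingular Abelian surface. Put $N=\NS(A_0)$ and $N_0=\{\beta\in N:\beta\cdot N\subseteq2\Z\}$. Dual lattices are marked by a star.

\begin{lemma}\label{NS}
The lattice $N$ has rank $6$, and $N_0=2N^*$.

(i) Suppose that $A_0=E_0\times E_0$. Then $|\disc N|=4$ and $[N:N_0]=16$, and the elements of $N^*$ with even square are those of $N$. The quadratic form $\beta^2/2\bmod2$ on $N/N_0$ has five non-zero isotropic vectors, no two of which are orthogonal. They are the classes of the elliptic curves in $A_0$. Taking tangent lines identifies them with the five $\mathbf F_4$-rational lines in $\Lie A_0$, which $\Aut A_0$ permutes transitively.

(ii) If $A_0$ is not superspecial, then $|\disc N|=16$, $[N:N_0]=4$, and $N_0=\{\beta:\beta^2\in4\Z\}$.
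\end{lemma}
\begin{proof}
The ring $\mathfrak O=\operatorname{End}E_0$ is the Hurwitz order. It acts on $\Lie E_0$ through $\mathfrak O/\mathfrak P=\mathbf F_4$, where $\mathfrak P^2=2\mathfrak O$, and its trace dual is $\mathfrak P^{-1}$.

The group $\NS(E_0^2)$ consists of the Hermitian matrices $(m,n,r)$ with diagonal entries $m,n\in\Z$ and off-diagonal entry $r\in\mathfrak O$. The square of such a class is $2(mn-r\bar r)$. Thus $N^*$ is given by $r\in\mathfrak P^{-1}$, and $N/N_0$ is the space of Hermitian matrices over $\mathbf F_4$ with the determinant form. This is the sum of a hyperbolic and an anisotropic plane. The matrix of a class modulo $\mathfrak P$ is the differential of the associated map $A_0\to A_0^\vee$. For an elliptic curve $E$ it has kernel $\Lie E$, and a Hermitian matrix of rank one over $\mathbf F_4$ is determined by its kernel. Elementary matrices give the transitivity. This proves (i).

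In case (ii), $A_0=E_0^2/\alpha_2$ by \cite{Oo}, and the direction of $\alpha_2$ is not $\mathbf F_4$-rational, as the quotient would otherwise be a product. A class descends to $A_0$ if and only if the associated map kills $\alpha_2$ \cite[\S23]{Mu}, that is, if and only if its matrix vanishes modulo $\mathfrak P$. So $N$ consists of the $(2m,2n,r)$ with $r\in\mathfrak P$, with square $4mn-r\bar r$. Both conditions in (ii) say that $r\in2\mathfrak O$.
\end{proof}

\section{Models outside the supersingular case}
Let $A$ be as in Lemma \ref{unip}, with N\'eron model $\sA$. Write $A^{\mathrm{an}}$ as the quotient of its Raynaud extension $\tilde G$ by the period lattice. The valuation map $\tilde G(K)\to\Lambda$ to the cocharacter lattice of the toric part identifies the periods with a sublattice $\Lambda_0$ of finite index. A symmetric ample line bundle determines a positive definite rational quadratic form $q$ on $\Lambda$. Put $\Gamma=\Lambda_0\rtimes\{\pm1\}$. We use the following case of \cite[Theorem 3.5 and 4.4]{Ku}, which holds for every $p$ (see also \cite[Theorem 2.2]{Ov}).

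\begin{theorem}[K\"unnemann]\label{Kun}
Let $\mathcal T$ be a $\Gamma$-invariant unimodular triangulation of $\Lambda_{\mathbf R}$ with vertex set $\Lambda$, in which no simplex meets a non-trivial $\Lambda_0$-translate of itself. Suppose that the maximal simplices are the domains of linearity of a convex function $h$ such that $(h-q)|_\Lambda$ is rational and $\Gamma$-invariant. Then $A$ has a projective strictly semistable model $P$ with smooth locus $\sA$, to which $\iota$ extends. The strata of $P_k$ correspond to $\mathcal T/\Lambda_0$, compatibly with incidence and with $\iota$.
\end{theorem}

\begin{theorem}\label{nonss}
Suppose that $G_K$ acts unipotently on $H^2(X_{\Kb},\Q_\ell)$. If $p=2$, suppose that $A$ does not have supersingular reduction. Then $X$ has a projective strict Kulikov model over $\Og$.
\end{theorem}
\begin{proof}
A square root of a period in $\tilde G(\Kb)$ maps to a $2$-torsion point of $A$, so it is $K$-rational. Hence $\Lambda_0\subseteq2\Lambda$, as in \cite[Proposition 3.5]{Ov}, and $\Gamma$ acts trivially on $\Lambda/2\Lambda$.

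The lower convex hull of $q|_\Lambda$ defines the Delaunay decomposition. In rank one or two, its maximal cells are unimodular simplices or fundamental parallelograms. Lower the values of $q$ on $2\Lambda$ by a small positive rational constant, and let $h$ be the new convex hull. Each parallelogram has exactly one vertex in $2\Lambda$, and is now cut along the diagonal through that vertex. We obtain a $\Gamma$-invariant unimodular triangulation. The vertices of any simplex are distinct modulo $2\Lambda$, so Theorem \ref{Kun} gives a model $P$. (If $\Lambda=0$, take $P=\sA$.)

An element $l\mapsto-l+l_0$ of $\Gamma$ which preserves a simplex must fix each of its vertices, so the simplex is a point. Thus the fixed locus of $\iota$ on $P$ is $\sA[2]$. Likewise, a component of $P_k$ is either equal to its image under $\iota$ or disjoint from it. Hence $P/\iota$ is strictly semistable away from the image of $\sA[2]$.

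The scheme $\sA[2]$ is flat and quasi-finite, so its special fibre has length at most $16$, and each of its points lies on a $2$-torsion section. By Lemma \ref{free}, the special fibre of $P/\iota$ at such a point is formally the quotient of the formal group of $\sA_k$ by $\iota$. For $p\neq2$ this is of type $A_1$. For $p=2$ the formal group is the product of $\widehat{\mathbf G}_m$ and a one-dimensional group of height 1 or 2. It is thus the formal group of a non-supersingular Abelian surface, and we get $D_4$ or $D_8$. In each case the rank equals the length of $\sA_k[2]$ at the point. Lemma \ref{resolve} now provides a projective strictly semistable model $\sX$ of $X$.

A generator of the invariant $2$-forms on $\sA$ is fixed by $\iota$. It descends to a nowhere vanishing form on $(\sA\setminus\sA[2])/\iota$, an open subset of $\sX$ containing all generic points of $\sX_k$. Its divisor on $X$ is linearly trivial and supported on the Kummer curves, hence zero. Therefore $\omega_{\sX/\Og}$ is trivial.
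\end{proof}

\section{Models in the supersingular case}\label{sec:ss}
In this section and the next, $p=2$ and $\sA$ is an Abelian scheme with supersingular special fibre $A_0$. We replace $K$ by finite extensions whenever convenient, and assume the conclusions of Lemma \ref{unip}. A bar denotes reduction modulo $\m$. The special fibre of $\sA/\iota$ is $A_0/\iota$, which has a single singular point $o$.

\subsection{Local equations}
A \emph{chart} consists of a formal group with coordinate ring $R=\Og[[u,v]]$ and origin $u=v=0$, whose generic fibre is an open subgroup of $A^{\mathrm{an}}$, together with a non-zero $\eta\in\Og$ such that
\[
\gamma:=2/\eta\in\m,\qquad a:=(u+\iota u)/\eta\in(u,v)^2,\qquad b:=(v+\iota v)/\eta\in(u,v)^2,
\]
and such that $k[[u,v]]/(\bar a,\bar b)$ has length $16$. The completion of $\sA$, with $\eta=1$, is a chart. In any chart, the equations $a-\gamma u=b-\gamma v=0$ define a finite flat scheme with generic fibre $A[2]$. The invariants
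\[
x=u\,\iota u,\qquad y=v\,\iota v,\qquad z=(u\,\iota v+v\,\iota u)/\eta=ub+va-\gamma uv
\]
satisfy
\begin{equation}\label{F}
F:=z^2-\eta abz+a^2y+b^2x-\gamma^2xy=0.
\end{equation}

\begin{lemma}\label{inv}
We have $R^\iota=R_0\oplus R_0z$. If $a$ and $b$ are expanded accordingly as series in $x,y,z$, then $R^\iota=\Og[[x,y,z]]/(F)$.
\end{lemma}
\begin{proof}
Write $z=z_0+z_1\zeta$ as in Lemma \ref{free}. We must show that $z_1$ is a unit. Work in $\bar R=k[[u,v]]$, with maximal ideal $\n$. Since $z\in\n^3$, we have $z_0\in(x,y)^2$. The module $J=\bar R\,dx+\bar R\,dy$ satisfies $da,db\in J+\bar R\,d\zeta$. From $dx=\eta a\,du+\eta u\,da$, its analogue for $dy$, and Nakayama's lemma, we get $J\subseteq\bar Ra\,du+\bar Rb\,dv+\n\,d\zeta$. Differentiating $z_0+z_1\zeta=ub+va$ now gives
\[
(z_1+n_0)\,d\zeta=(b+n_1a)\,du+(a+n_2b)\,dv,\qquad n_i\in\n.
\]
The two coefficients on the right generate the $\n$-primary ideal $(a,b)$, so $z_1+n_0$ is a unit. The second claim follows by Weierstrass preparation.
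\end{proof}

For the completion of $\sA$ we have $[2]^*u\equiv a$, $[2]^*v\equiv b$, $x\equiv u^2$, $y\equiv v^2$ and $z\equiv0$ modulo $2$ and $(u,v)^3$. Hence \emph{the matrix of the terms of $(a,b)$ linear in $(x,y)$ is congruent to $V$ modulo $2$.}

For $w\in\{1,3\}$, give $x,y,z$ the weights $2w,\,2,\,2w+3$. We say that a chart has \emph{weight} $w$ if the forms of lowest weight in $\bar a$ and $\bar b$ are
\[
x^2\ \text{ and }\ y^2\quad(w=1),\qquad\qquad cy^4+c'xy\ \text{ and }\ x,\ \text{ with }c\neq0\quad(w=3).
\]
For $w=3$ we also require that the series $b|_{u=0}\in\Og[[v]]$ have no terms in $v^2$ or $v^4$. In both cases the two forms are coprime, of weights $2w+2$ and $w+3$.

If $A_0=E_0\times E_0$, take the same suitably scaled parameter on both factors and lift these to coordinates $u,v$. This is a chart of weight 1, with $\bar a\in k[[x]]$ and $\bar b\in k[[y]]$. These are the only charts of weight 1 that we use. If $A_0$ is not superspecial, then $\bar V$ is nilpotent of rank one \cite{Oo}, so the next lemma applies after a linear change of coordinates.

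\begin{lemma}\label{normal}
Suppose that a chart satisfies $\bar a\equiv0$ and $\bar b\equiv u^2$ modulo $\n^3$. Then a change of the coordinate $u$ turns it into a chart of weight $3$.
\end{lemma}
\begin{proof}
Consider the coefficients of $v^2,v^4,v^6$ in $b(c_1v+c_2v^2+c_3v^3,v)$, as polynomials in the $c_i$. Modulo $\m$ the first is $c_1^2$. When $c_1=0$, the second is a monic quadratic in $c_2$ alone, and the third is a monic quadratic in $c_3$. The reduced system thus has a finite non-empty set of solutions. Being a complete intersection, it has a solution over a finite extension of $\Og$, with $c_1\in\m$. Replace $u$ by $u-c_1v-c_2v^2-c_3v^3$. The hypotheses are preserved, and $b|_{u=0}$ now has no terms in $v^2,v^4,v^6$.

Work modulo $\m$. The rings $\bar R$ and $R^\iota\otimes k$ are Cohen--Macaulay, and the first has rank 2 over the second. So $k[[x,y,z]]/(z^2,a,b)$ has length $8$, and $k[[x,y,z]]/(z,a,b)$ has length $4$. On the curve $u=0$ we have $x=0$, $\operatorname{ord}y=2$ and $z=va$. As $a$ has no term linear in $x,y$, this gives $\operatorname{ord}a\geq4$ and $\operatorname{ord}z\geq5$. Since $b|_{u=0}$ has no term in $v^4$, the series $b$ has no term in $y^2$. The length $4$ then forces $a$ to have no terms in $y^2$ or $y^3$. Hence $\operatorname{ord}z\geq9$ on $u=0$, and so $b$ has no term in $y^3$ either. Using the length once more, we see that $a$ has a term in $y^4$.
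\end{proof}

\subsection{Rescaling}
Take a chart of weight $w$. For $0\neq\epsilon\in\m$ put
\begin{gather*}
(u',v')=(u/\epsilon^w,\,v/\epsilon),\qquad(x',y',z')=(x/\epsilon^{2w},\,y/\epsilon^2,\,z/\epsilon^{2w+3}),\\
(a',b')=(a/\epsilon^{2w+2},\,b/\epsilon^{w+3}),\qquad\eta'=\eta\epsilon^{w+2},\qquad\gamma'=\gamma/\epsilon^{w+2}.
\end{gather*}
The primed quantities satisfy the same identities as the unprimed ones. Call $\epsilon$ \emph{admissible} if $\gamma'$ and the coefficients of $a',b'$ as series in $x',y',z'$ are integral. Induction on the degree then shows that $a',b'$ are integral series in $u',v'$; their coefficients tend to zero. Since $\eta'\in\m$, we have $\bar x'=u'^2$ and $\bar y'=v'^2$. The reductions $\bar a',\bar b'$ are polynomials in $x',y'$, whose forms of highest weight are the coprime forms above. So the equations $a'-\gamma'u'=b'-\gamma'v'=0$ define a scheme of length $16$ modulo $\m$. Consequently all of $A[2]$ lies in the polydisc $|u'|,|v'|\leq1$.

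Admissibility is a condition on $\gamma$ and on finitely many coefficients, all of which lie in $\m$. They do not all vanish: otherwise $\operatorname{char}K=2$ and every $\epsilon$ is admissible, so $A[2](\Kb)=0$ and $A$ is supersingular. After extending $K$, we may therefore fix an admissible $\epsilon$ for which one of them becomes a unit on rescaling. Dropping primes from the variables, let
\[
U:\quad z^2=\bar a'^{\,2}y+\bar b'^{\,2}x+\bar\gamma'^{\,2}xy
\]
be the reduction of the rescaled equation. Its singular locus is given by $\bar a'^2+\bar\gamma'^2x=\bar b'^2+\bar\gamma'^2y=0$, which is finite, so $U$ is normal.

\begin{proposition}\label{RDP}
The surface $U$ has only rational double points, unless $w=1$ and $A$ leans along an elliptic curve $E$. In that case we may arrange that $\Lie E=\Lie(E_0\times0)$ and $(\bar a',\bar b',\bar\gamma')=(x^2+y,\,y^2,\,0)$.
\end{proposition}
\begin{proof}
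By \cite[\S24]{Li}, an isolated singularity $z^2=f(x,y)$ is a rational double point in each of the following cases: $f$ has a term in $xy$; $f$ has order 3 and its cubic part is not a cube; $f$ has order 3, cubic part $x^3$, no terms of degree 4, and a term in $y^5$. The first case applies at all singular points if $\bar\gamma'\neq0$. So assume that $\bar\gamma'=0$. The singular points are then the common zeros of $\bar a'$ and $\bar b'$. At such a point $(x_0,y_0)$, a change of $z$ gives the equation $z^2=\bar a'^2(y-y_0)+\bar b'^2(x-x_0)$.

Let $w=1$. Then $\bar a'=x^2+l_1$ and $\bar b'=y^2+l_2$, where the linear forms $l_1,l_2$ are not both zero and are the rows of the reduction of $V/\epsilon^2$. These polynomials are additive, so each singular point is isomorphic to the one at the origin, where
\[
f=l_1^2y+l_2^2x+xy(x^3+y^3).
\]
This is a rational double point unless $l_1^2y+l_2^2x=l^3$, where $l=\lambda x+\mu y$ divides $xy(x^3+y^3)$. That condition says that $(l_1,l_2)=(\sqrt\mu\,l,\sqrt\lambda\,l)$ with $(\lambda:\mu)\in\mathbf P^1(\mathbf F_4)$. Also, $\bar\gamma'=0$ means that $|\epsilon^2|^3>|4|$. By Lemma \ref{NS}, these conditions together say exactly that $A$ leans. An automorphism of $A_0$ makes $\lambda=0$, and multiplying $\epsilon$ by a unit makes $l_1=y$.

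Let $w=3$. The condition on $b|_{u=0}$ gives $\bar b'=x$. Write $\bar a'=g(y)+(c'y+c'')x$, with $\deg g=4$ and $g(0)=0$. By the choice of $\epsilon$, we do not have both $g=cy^4$ and $c''=0$. A zero $y_0$ of $g$ of multiplicity $m$ accounts for a part of $A[2]$ of length $4m$, namely the part where $v'^2$ reduces to $y_0$. These parts are the intersections of $A[2]$ with cosets of the subgroup $\{|u|,|v|<|\epsilon|\}$, so they all have the same length. Hence $m\neq3$. Now the cubic part of $f$ at $(0,y_0)$ is a cube only if $\bar a'$ has no linear part there. In that case $m\geq2$. If $m=4$, then $y_0=0$, $g=cy^4$ and $c''=0$, which is excluded. So $m=2$, and the third criterion applies.
\end{proof}

If $A$ leans, then $\Og[[u',v']]$, with $\eta'$, is again a chart. After interchanging $u'$ and $v'$, Lemma \ref{normal} turns it into a chart of weight 3, to which Proposition \ref{RDP} applies without exception. We call it the \emph{second chart}.

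\subsection{Weighted blow-ups}
Blow up the point with completed local ring $R^\iota$, giving $(x,y,z,\epsilon)$ the weights $(2w,2,2w+3,1)$. To describe the result, substitute
\[
x=t^{2w}\xx,\qquad y=t^2\yy,\qquad z=t^{2w+3}\zz,\qquad\epsilon=te.
\]
By admissibility, $a=t^{2w+2}a^\sharp$ and $b=t^{w+3}b^\sharp$ with integral $a^\sharp,b^\sharp$. The blow-up is the quotient by $\mathbf G_m$, acting on $t$ with weight $-1$, of the locus $(\xx,\yy,\zz,e)\neq0$ in
\begin{equation}\label{cox}
te=\epsilon,\qquad\zz^2-\eta t^{w+2}a^\sharp b^\sharp\zz+a^{\sharp2}\yy+b^{\sharp2}\xx-\gamma'^2e^{2w+4}\xx\yy=0.
\end{equation}
The new component $S=\{t=0\}$ of the special fibre is a hypersurface of degree $4w+6$ in $\mathbf P(2w,2,2w+3,1)$. Its affine part $e\neq0$ is $U$. It meets the old component along the curve $C=\{t=e=0\}$, with equation
\[
\zz^2=\xx^4\yy+\xx\yy^4\quad(w=1),\qquad\zz^2=\xx^3+c'^2\xx^2\yy^3+c^2\yy^9\quad(w=3).
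\]
We have $C=\operatorname{Proj}k[\xx,\yy]\cong\mathbf P^1$, and the affine cone over $C$ is smooth outside its vertex.

At each point of $C$, the blow-up is formally isomorphic to one of
\[
T_n=\Spec\big(\Og[\xi,t,e]/(te-\epsilon)\big)^{\mu_n},\qquad\mu_n\text{ acting with weights }(1,1,-1),\quad n\leq3.
\]
Indeed, we get $T_1$ where $\mathbf G_m$ acts freely. The points with $\zz=0$ (five if $w=1$, three if $w=3$) have stabilizer $\mu_2$. There we set a non-vanishing coordinate of weight 2 equal to $1$ and solve (\ref{cox}) for the other one of $\xx,\yy$. This gives $T_2$, with $\xi=\zz$. If $w=3$, the point $\yy=0$ has stabilizer $\mu_3$. Setting $\zz=\xx$ and solving for $\xx$ gives $T_3$, with $\xi=\yy$.

Let $\sW$ be the blow-up of $\sA/\iota$ at $o$ just described. If $A$ leans, the surface $U$ has a single singular point $o'$, at which the completed local ring is the ring of invariants of the second chart. We then also blow up $o'$, using the second chart, and $\sW$ denotes the result. \emph{From now on, $w$, $S$, $U$ and $C$ refer to the last blow-up.} Thus $w=1$ if $A_0$ is superspecial and $A$ does not lean, and $w=3$ otherwise.

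The surface $S$ has only rational double points; those on $C$ have type $A_{n-1}$. Its degree is the sum of the weights, and it meets the singular locus of the ambient space in finitely many points. So $\omega_S\cong\Og_S$ and $H^1(S,\Og_S)=0$, and the minimal resolution $X_0$ of $S$ is a K3 surface. The preimage of $C$ in $X_0$ consists of six $(-2)$-curves. They form a star with centre $C$, whose arms have lengths $1,1,1,1,1$ if $w=1$ and $1,1,1,2$ if $w=3$. The lattice $B_w$ which they span has signature $(1,5)$, and
\begin{equation}\label{discB}
|\disc B_1|=16,\qquad|\disc B_3|=4.
\end{equation}

\begin{proposition}[Matsumoto \cite{Ma2} if $\operatorname{char}K=0$]\label{smooth}
Over a finite extension of $K$, the surface $X$ has a smooth model whose special fibre is the strict transform of $S$, and hence is $X_0$.
\end{proposition}
\begin{proof}
The singular points of $Y$ specialize into $U$, whose singularities have total rank at most $22-6$. Apply Lemma \ref{resolve}. Next, blow up each point of type $T_n$, $n>1$, with weights $\frac1n(1,1,n-1)$ on $(\xi,t,e)$. The three affine pieces of this blow-up are $T_{n-1}$, $T_1$ and $x_1x_2x_3=\epsilon$. Repeating this, we reach a projective model of $X$ whose special fibre has smooth components and which is \'etale locally of the form $x_1\cdots x_j=\epsilon$, with $0\neq\epsilon\in\m$. It is log smooth. After a finite extension, a projective toroidal modification makes it strictly semistable (\cite{KKMS}, \cite[Theorem 1.8]{Sa}).

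By \cite[Theorem 1.1]{TY}, the minimal model program can be run for a projective strictly semistable model of a surface, in any characteristic. Its output $\sX'$ is Cohen--Macaulay, and the components of $\sX'_k$ are normal. As $K_X=0$, the generic fibre is unchanged and $K_{\sX'}$ is nef. Being represented by a vertical divisor, $K_{\sX'}$ is $\Q$-linearly trivial.

At every stage, the normalization of the strict transform $S'$ of $S$ has an effective canonical divisor, because it is birational to $X_0$. By adjunction, the canonical class plus $S'$ is therefore non-negative on curves which cover $S'$. Both summands would be negative on such curves if $S'$ were contracted. So $S'$ survives in $\sX'$. There, adjunction gives $K_{S'}+\operatorname{Diff}(\sX'_k-S')\sim_\Q0$ with both terms effective. Hence $\sX'_k=S'$ and $K_{S'}=0$. The canonical divisor of the minimal resolution of $S'$ is both effective and anti-effective, so $S'$ has only rational double points. Artin's simultaneous resolution \cite{Ar2} completes the proof.
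\end{proof}

\section{Comparing the N\'eron--Severi lattices of the special fibres}
Let $\sX$ be any smooth model of $X$ whose special fibre $X_0$ is the strict transform of $S$. Let $Q\subset\Pic X_0$ be the orthogonal complement of the specializations of the Kummer curves. It has rank at most $6$.

\begin{lemma}\label{BQ}
After finitely many flops of $\sX$, we have $B_w\subseteq Q$.
\end{lemma}
\begin{proof}
Choose an ample effective Cartier divisor $\mathscr D$ on $\sA/\iota$ which avoids $o$. Starting from its complement, take the affine piece $e\neq0$ of each weighted blow-up. We obtain a normal affine scheme $\sU$ with fibres $Y\setminus\mathscr D_K$ and $U$. Let $H$ be the pull-back of $\mathscr D_K$ to $X$. By Lemma \ref{flop} we may assume that its closure $\mathscr H$ in $\sX$ is semiample.

The rings of functions on $\sX\setminus\mathscr H$ and on $\sU$ coincide: both consist of the functions on $Y\setminus\mathscr D_K$ which are regular at the generic point of $S$. As $\mathscr H$ is semiample, the resulting morphism $\sX\setminus\mathscr H\to\sU$ is proper. Each singular point of $Y$ extends to a section of $\sU$. The preimage of this section is proper over $\Og$, so it contains the closures of the Kummer curves above that point. Their specializations thus lie above points of $U$, and are disjoint from the six curves above $C$.
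\end{proof}

We assume from now on that these flops have been made. Choose integral projective flat $\Og$-schemes $\sZ\to\sZ'$ with birational morphisms $g\colon\sZ\to\sA$ and $f'\colon\sZ'\to\sX$, compatible with the rational map $A\dashrightarrow X$. Let $f\colon\sZ\to\sX$ be the composite. Define adjoint maps
\[
\varphi\colon N\to\Pic X_0,\quad\beta\mapsto f_*(g^*\beta\cap[\sZ_k]),\qquad\psi\colon\Pic X_0\to N,\quad D\mapsto g_*(f^*D\cap[\sZ_k]).
\]
The trace map of $\sZ/\Og$ commutes with base change. So, under specialization in $\ell$-adic cohomology, $\varphi$ and $\psi$ agree with $f_*g^*$ and $g_*f^*$ on the geometric generic fibres. In particular they do not depend on $\sZ$. Every class in $H^2(A_{\Kb},\Q_\ell)$ comes from $Y_{\Kb}$, and $f_*g^*$ sends it to twice its pull-back to $X_{\Kb}$. Hence $\psi\varphi=2$ and $\varphi(N)\subseteq Q$.

It follows that $\varphi(N)$ has finite index in $Q$, and that $\psi$ maps $Q$ isomorphically onto a group $M$ with $2N\subseteq M\subseteq N$. Moreover,
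\begin{equation}\label{discQ}
\psi(D)^2=2D^2\in4\Z\quad(D\in Q),\qquad|\disc Q|=2^{-6}\,|\disc N|\,[N:M]^2.
\end{equation}

\begin{lemma}\label{half}
Suppose that $A$ leans along $E=E_0\times0$. Then $[E]\in M$.
\end{lemma}
\begin{proof}
Let $\sL$ be the pull-back of $\Og(1)$ under the second projection $A_0/\iota\to E_0/\iota=\mathbf P^1$, and let $\sigma$ be its section vanishing on the image of $E$. The pull-back of $\sL$ to $A_0$ is $\Og(2E)$. Away from $o$, the divisor of $\sigma$ is twice a Cartier divisor. We shall extend this divisibility to the whole special fibre of a suitable model.

Near $o$, the section $\sigma$ is the function $y$. On the first weighted blow-up, with exceptional component $S_1$, this function lies in the invertible ideal $I=(t^2)$. So $\sigma$ defines a section of $\sL\otimes I$ on the special fibre, equal to $\yy$ near $S_1$. Modulo $\m$ we have $\gamma'=0$ and $\yy^2\mid b^\sharp$, since $\bar b\in k[[y]]$ and $\bar b'=y^2$. Thus (\ref{cox}) takes the form
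\[
\zz^2=\yy\,(a^{\sharp2}+\yy h)
\]
for some $h$. The zero locus of $\yy$ on $S_1$ is the line $\yy=\zz=0$, which joins $o'$ to a point $P$ of type $T_2$. Along this line, except at $o'$, the function $a^\sharp$ is a unit, and so $\yy$ is a unit times $\zz^2$ on the special fibre. Blow up $P$ as in Proposition \ref{smooth}. The exceptional ideal $I'$ is locally generated by $\zz^2$, $t^2$ or $e^2$. Hence $\sigma$ defines a section $\sigma_1$ of $\sL_1=\sL\otimes I\otimes I'$ whose divisor, away from $o'$, is $2D$ with $D$ Cartier.

Now make the second weighted blow-up, at $o'$, and call the resulting model $\sW'$. Its special fibre is the union of $S$ and a surface $W$, glued along $C\cong\mathbf P^1$. By Proposition \ref{RDP}, in the coordinates of the second chart $\sigma_1$ is the reduction of $b+y^2$, whose form of lowest weight is $y^2$. So $\sigma_1^3$ defines a section of $\sL_2=\sL_1^3\otimes(t^{12})$, and the closure $\overline D$ of $D$ in $W$ meets $C$ only at $\yy=0$. This is the point of type $T_3$. Therefore $3\overline D$ is Cartier on $W$, and
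\[
\sL_2|_W\cong\Og_W(3\overline D)^{\otimes2},\qquad\sL_2|_S\cong\Og_S(6)^{\otimes2}.
\]
The line bundles $\Og_W(3\overline D)$ and $\Og_S(6)$ have the same degree on $C$, because their squares do. They glue to a line bundle $\mathscr M$ on $\sW'_k$.

We may assume that $\sZ'$ dominates $\sW'$. For a line bundle $\mathscr N$ on $\sW'_k$, put $\operatorname{sp}(\mathscr N)=f'_*(c_1(\mathscr N)\cap[\sZ'_k])\in\Pic X_0$. This depends only on the restrictions of $\mathscr N$ to the irreducible components. It vanishes if $\mathscr N$ extends to a line bundle which is trivial on the generic fibre, again by specialization. Also $\operatorname{sp}(\sL)=\varphi(E)$, since $\sZ\to\sZ'$ has degree 2. Hence
\[
3\varphi(E)=\operatorname{sp}(\sL_2)=2\operatorname{sp}(\mathscr M).
\]
So $\varphi(E)/2$ belongs to $Q$, and $\psi$ maps it to $[E]$.
\end{proof}

\begin{theorem}\label{lattice}
We have $M=N_0+\Z[E]$ if $A$ leans along $E$, and $M=N_0$ if $A$ does not lean. Consequently, $\Pic X_0$ contains a root orthogonal to $\Pic X$ if and only if $A$ is obstructed.
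\end{theorem}
\begin{proof}
We use Lemmas \ref{NS} and \ref{BQ}, together with (\ref{discB}) and (\ref{discQ}).

Suppose that $A_0$ is not superspecial. All squares in $M$ are divisible by 4, so $M\subseteq N_0$. As $|\disc Q|\leq4$, we have $[N:M]\leq4$. Hence $M=N_0$.

Suppose that $A$ leans along $E$. The class of $E$ modulo $N_0$ depends only on $\Lie E$, so we may take $E=E_0\times0$. The image of $M$ in $N/N_0$ is totally isotropic, so it has order at most 2. By Lemma \ref{half} it is generated by $[E]$. As $|\disc Q|\leq4$, we have $[N:M]\leq8$. Hence $M=N_0+\Z[E]$.

Suppose that $A_0$ is superspecial and $A$ does not lean. The group $B_1^*/B_1$ is represented by the half-sums of an even number of the five outer curves. In particular, all squares in $B_1^*$ are integers. A proper even overlattice of $B_1$ contains the half-sum of four of these curves, which is a root. If this root lay in $\Pic X_0$, it would be effective. That is impossible, because a sum of four disjoint $(-2)$-curves is reduced and is the only member of its linear system. So $Q=B_1$ and $[N:M]=16$. Now $\psi(Q^*)=2M^*$ lies in $N^*$ and consists of vectors of even square. Therefore $2M^*\subseteq N$, that is, $N_0\subseteq M$. Comparing indices gives $M=N_0$.

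Finally, $\Pic X\otimes\Q$ is spanned by the Kummer curves and $\varphi(\NS(A))$. So $\psi$ identifies the roots orthogonal to $\Pic X$ with the classes $\beta\in M$ such that $\beta^2=-4$ and $\beta\cdot\NS(A)=0$. By Lemma \ref{NS}(i), a class of square $-4$ lies in $N_0+\Z[E]$ if and only if $\beta\cdot E$ is even. This is the condition of Definition \ref{def}.
\end{proof}

\section{The final step, and examples}
\begin{theorem}\label{main}
Conditions (i), (ii) and (iii) of Theorem \ref{intro} are equivalent.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies unipotence by \cite{RZ}. In view of Theorem \ref{nonss}, we may assume that $p=2$ and that $A$ has supersingular reduction. Let $L/K$ be a finite extension over which the constructions of Section \ref{sec:ss} can be carried out.

Assume (iii). By Proposition \ref{smooth}, Theorem \ref{lattice} and Proposition \ref{roots}(i), the surface $X_L$ has a smooth projective model. By Lemma \ref{descent}, so does $X$. This gives (i).

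Assume (ii), and let $\sX$ be the given model. Its base change to $\Og_L$ has a toroidal resolution, whose exceptional divisors are ruled. A divisorial valuation with non-ruled residue field has a divisorial centre on any regular proper model \cite{Ab}. Hence the strict transform of $S$ is a component of $\sX_k$. By adjunction, the canonical divisor of this component is minus the sum of its double curves. It is also effective, so there are no double curves, and $\sX$ is smooth. By Proposition \ref{roots}(ii), no root of $\Pic X_0$ is orthogonal to $\Pic X_L$. Flops preserve this property, so Theorem \ref{lattice}, applied to $\sX\otimes\Og_L$, shows that $A$ is unobstructed.
\end{proof}

\begin{corollary}\label{examples}
Let $p=2$, and suppose that $A$ has supersingular reduction.

(i) Suppose that $A$ is a product of two non-isogenous elliptic curves, or that $\NS(A)=\Z\lambda$ with $\lambda^2\leq42$. Then there is no finite extension of $K$ over which $X$ has a strict Kulikov model which is a scheme.

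(ii) Suppose that $A$ is the square of an elliptic curve with endomorphism ring $\Z[\sqrt{-5}]$. Then $X$ has a smooth projective model over a finite extension of $K$.
\end{corollary}
\begin{proof}
We use the notation of Lemma \ref{NS}. A class in $N_0$ of square $-4$ orthogonal to $\NS(A)$ makes $A$ obstructed, whether or not $A$ leans. For a product of non-isogenous curves, $(0,0,1+i)$ is such a class.

Now let $\NS(A)=\Z\lambda$, and halve the form on $N$. Then $N_0$ becomes isometric to $B_1$ or $B_3$, with dual lattice $N$. This follows from the proof of Theorem \ref{lattice}; in the superspecial case, apply it to a product of elliptic curves, which cannot lean because its $V$ is diagonal. Suppose that $\lambda$ is orthogonal to no root of $B_w$. Using reflections and a change of sign, we may assume that it has degree at least 1 on each of the six curves. Every proper subdiagram of the star is negative semidefinite, so the vectors of the dual basis lie in the closed positive cone and have non-negative products. Hence the square of $\lambda$ is at least that of the sum $\rho$ of the dual basis.

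In $B_1$, the vector $\rho$ has coefficient $7$ at the centre and $3$ on each arm. In $B_3$, it has coefficient $21$ at the centre, $10$ on the short arms, and $13,6$ on the long arm. Its square is the sum of its coefficients, which is $22$ or $70$. For the original form this gives $\lambda^2\geq44$, and (i) follows.

In (ii), the image of $\sqrt{-5}$ in $\mathfrak O$ is a pure quaternion whose coordinates have absolute values $0,1,2$ in some order. A class of square $-4$ orthogonal to $\NS(A)$ would be $(0,0,r)$, with $r$ pure, of norm 2, and orthogonal to $\sqrt{-5}$. The coordinates of $r$ have absolute values $0,1,1$, so this is impossible. Hence $A$ is unobstructed.
\end{proof}

\noindent\textbf{Remark.} The curves $y^2=x^3+1$ and $y^2=x^3+x+1$ have $j$-invariants $0$ and $6912/31$, so both have potentially supersingular reduction at 2. They are not geometrically isogenous, since only the first has complex multiplication. This gives the example in the Introduction. Case (ii) occurs in characteristic zero, because 2 ramifies in $\Q(\sqrt{-5})$.

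\end{document}
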